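\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Closed subsets of the Weyl alcove]{Closed subsets of the Weyl alcove via weights of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Sawin's classification of the closed subsets of
the Weyl alcove, that is, of the fusion subcategories attached to a simple
Lie algebra at a positive integer level. The main step is to tensor a
corner of the alcove with a weight of level one. A congruence in the root
lattice shows that the product is reducible, and outside type $E_8$ this
excludes exceptional closed subsets at all levels above two at once. Type
$E_8$ needs one further count in the extended Dynkin diagram. The proof
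uses only the Kac--Walton formula and standard facts about fusion rules
and root systems.
\end{abstract}
\maketitle

\section*{Introduction}

A simple Lie algebra $\g$ and a positive integer $k$ determine a ribbon
category, built from representations of the quantum group $U_q(\g)$ at a
root of unity. Its simple objects are indexed by the Weyl alcove, and its
fusion subcategories by the subsets of the alcove which are closed under
duality and the truncated tensor product. These subcategories are a source
of three-manifold invariants, and they govern the factorizations of the
whole category (see the survey \cite{Schopieray}).

Sawin found two families of closed subsets in \cite{Sawin02}, both indexed
by subgroups of the center of the simply connected group. In
\cite{Sawin06} he proved that all others occur at $k=2$, and he listed
them. His is the only proof known to us. It begins by reducing the problem
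to certain vertices $\lambda$ of the alcove, the dull corners. It then
shows, with one exception, that $\lambda\otimes\beta$ is reducible, where
$\beta$ is the dominant short root. This is done with a chart of explicit
roots for every dull corner in every type. It follows that
$\lambda\otimes\lambda^\dagger$ and $\beta\otimes\beta$ share a nontrivial
summand, which settles $k>4$. The levels $3$ and $4$ require further use
of the chart, and level $2$ is handled by computing multiplication tables.

We keep the first reduction and the idea of a shared summand, but replace
$\beta$ by a weight $\gamma$ of level one. This has two effects. First,
reducibility now has a uniform reason. The roots normal to the walls
through a dull corner span a proper sublattice of the root lattice, as in
the work of Borel and de Siebenthal \cite{BdS}, and each coset of this
sublattice which meets the Weyl orbit of $\gamma$ contributes a summand to
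$\lambda\otimes\gamma$. So no chart is needed. Second, the shared summand
has level at most two, so the levels $3$ and $4$ need no separate
treatment. The algebra $E_8$ has no weight of level one, but there the
same congruence and one extra count give the same conclusion. At level two
the tables are replaced by a single identity for the orthogonal algebras
and by a symmetry argument for $E_7$.

No result of \cite{Sawin02} or \cite{Sawin06} is assumed, but the
preliminary lemmas owe much to them. The last assertion of
Lemma~\ref{lm:distance}, the nonvanishing in Lemma~\ref{lm:diagonal}(a,b),
and the use of distances to prove such statements come from
\cite{Sawin02}. Lemma~\ref{lm:root} and the idea of folding a path come
from \cite{Sawin06}. The exact formula of Lemma~\ref{lm:diagonal}(a) was
proved by Urichuk and Walton \cite{UW} by another method. The dihedral
pattern of the orthogonal algebras at level two is well known, and our
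indexing of their weights follows Gannon \cite{Gannon}. What is new here
is the proof of Proposition~\ref{pr:small}, which rests on
Lemmas~\ref{lm:reducible} and~\ref{lm:diagonal}(c).

Section 1 fixes notation and derives what we need from the Kac--Walton
formula. Section 2 states the classification and contains the main
argument. Section 3 deduces the classification.

\section{The Weyl Alcove and the Truncated Tensor Product}

Let $\g$ have simple roots $\alpha_1,\dots,\alpha_l$, fundamental weights
$\lambda_1,\dots,\lambda_l$, Weyl group $\W$, weight lattice $\Lambda$ and
root lattice $\Lambda_r$. The numbering, the coordinates $\epsilon_i$ and
all numerical data on root systems are those of the plates in
\cite{Bourbaki}; the numbering agrees with \cite{Sawin06}. We take
$l\geq3$ for $B_l$, $l\geq2$ for $C_l$ and $l\geq4$ for $D_l$. Let
$\theta$ be the highest root, normalized by $|\theta|^2=2$, and let
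$\beta$ be the dominant short root. In the simply-laced case all roots
count as long and we put $\beta=\theta$; otherwise $(\beta,\theta)=1$. In
every case $\W\beta$ generates $\Lambda_r$ and is the set of its shortest
nonzero vectors.

Write $\theta=\sum_{j=1}^l a_j\alpha_j$, and put $\alpha_0=-\theta$ and
$a_0=1$. The indices $0,\dots,l$ are the \emph{nodes} of the extended
Dynkin diagram, and a node $j$ is long or short as $\alpha_j$ is. With
$\alpha^\vee=2\alpha/|\alpha|^2$, the \emph{labels} of a vector $x$ are
\[
n_0(x)=k-(x,\theta),\qquad n_j(x)=(x,\alpha_j^\vee)\quad(1\leq j\leq l).
\]
They satisfy $n_j(x+y)=n_j(x)+(y,\alpha_j^\vee)$ for every node $j$, and
\begin{equation}\label{eq:level}
\sum_{j=0}^l \tfrac12 a_j|\alpha_j|^2\, n_j(x)=k,
\end{equation}
where the coefficients $\frac12a_j|\alpha_j|^2$ are positive integers. Let
$A$ be the simplex on which all labels are nonnegative. The \emph{Weyl
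alcove} is $\Lambda_0=\Lambda\cap A$.

A weight $\lambda\in\Lambda_0$ is a \emph{corner} at the node $i$ if
$n_i(\lambda)$ is its only nonzero label. Thus $0$ is the corner at the
node $0$, and every other corner has $(\lambda,\theta)=k$. A corner is
\emph{long} if its node is long, and then $a_in_i(\lambda)=k$. Following
\cite{Sawin06}, we call a long corner \emph{sharp} if $a_i=1$ and
\emph{dull} if $a_i\geq2$.

We identify the weights in $\Lambda_0$ with the corresponding simple
objects, and write their truncated tensor product as
$\lambda\otimes\gamma=\bigoplus_\mu N_{\lambda,\gamma}^\mu\,\mu$. The
symbol $\oplus$ is reserved for direct sums, and $+$ for sums in
$\Lambda$. The following standard facts are all that we take from the
theory of quantum groups \cite{AP95,SawinQG}.

First, $\otimes$ is commutative and associative with unit $0$, it is
compatible with the duality $\lambda\mapsto\lambda^\dagger$, and
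$N_{\lambda,\gamma}^0=\delta_{\gamma,\lambda^\dagger}$. Counting the
multiplicity of $0$ in threefold and fourfold products therefore gives
\begin{equation}\label{eq:reciprocity}
N_{\lambda,\gamma}^\lambda=N_{\lambda,\lambda^\dagger}^\gamma,
\qquad
\sum_\mu\bigl(N_{\lambda,\gamma}^\mu\bigr)^2
=\sum_\nu N_{\lambda,\lambda^\dagger}^\nu N_{\gamma,\gamma^\dagger}^\nu.
\end{equation}
The term $\nu=0$ equals $1$, so every product has at least one summand.

Second, $N_{\lambda,\gamma}^\mu$ is at most the classical tensor product
multiplicity. Hence every summand of $\lambda\otimes\gamma$ has the form
$\lambda+\omega$, with $\omega$ a weight of the classical irreducible
representation $V_\gamma$. Such an $\omega$ lies in $\gamma+\Lambda_r$ and
satisfies $|\omega|\leq|\gamma|$ and $(\omega,\theta)\leq(\gamma,\theta)$.

Third, let $\W_0$ be the affine Weyl group generated by the reflections
\[
s_j(x)=x-(n_j(x)+1)\alpha_j\qquad(0\leq j\leq l)
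\]
in the walls of the simplex on which all labels are at least $-1$. If
$m_\gamma(\omega)$ is the multiplicity of the weight $\omega$ in
$V_\gamma$, then
\begin{equation}\label{eq:KW}
N_{\lambda,\gamma}^\mu=\sum_{\sigma\in\W_0}(-1)^\sigma\,
m_\gamma(\sigma(\mu)-\lambda).
\end{equation}
This is the Kac--Walton formula (see \cite{Feingold} for an exposition).
Only a few of its terms will ever matter, for the following reason.

\begin{lem}\label{lm:distance}
Let $\lambda,\mu\in\Lambda_0$, and let $\sigma=s_{j_p}\cdots s_{j_1}$ be a
reduced word in $\W_0$. Then
\[
|\sigma(\mu)-\lambda|^2\geq|\mu-\lambda|^2
+|\alpha_{j_1}|^2+\dots+|\alpha_{j_p}|^2.
\]
In particular, if $\gamma\in\Lambda_0$ and $\mu-\lambda\in\W\gamma$, then
$N_{\lambda,\gamma}^\mu=1$.
\end{lem}

\begin{proof}
Since $2(x-\lambda,\alpha_j)=(n_j(x)-n_j(\lambda))|\alpha_j|^2$, we have
\begin{equation}\label{eq:step}
|s_j(x)-\lambda|^2=|x-\lambda|^2+(n_j(x)+1)(n_j(\lambda)+1)|\alpha_j|^2.
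\end{equation}
Apply the letters of $\sigma$ to $\mu$ one at a time. The word is reduced,
so each $s_j$ is applied to a weight $x$ lying strictly on the same side
of its wall as $\mu$. Thus $n_j(x)\geq0$, and the step adds at least
$|\alpha_j|^2$. If $\mu-\lambda\in\W\gamma$, it follows that
$|\sigma(\mu)-\lambda|>|\gamma|$ for $\sigma\neq1$, so \eqref{eq:KW}
reduces to $m_\gamma(\mu-\lambda)=1$.
\end{proof}

\begin{lem}\label{lm:diagonal}
Let $\lambda\in\Lambda_0$.
\begin{enumerate}
\item[(a)] If $k\geq2$, the multiplicity of $\theta$ in
$\lambda\otimes\lambda^\dagger$ is one less than the number of nonzero
labels of $\lambda$. It vanishes exactly when $\lambda$ is a corner.
\item[(b)] If $\g$ is not simply-laced, the multiplicity of $\beta$ in
$\lambda\otimes\lambda^\dagger$ is the number of short nodes $j$ with
$n_j(\lambda)\neq0$.
\item[(c)] If $\g=E_8$, $k\geq2$, and $\lambda$ is a corner at a node with
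$v$ neighbors in the extended diagram, the multiplicity of $\lambda_1$ in
$\lambda\otimes\lambda^\dagger$ is $v-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be $\theta$, $\beta$ or $\lambda_1$ respectively, and let
$J=\{j:n_j(\lambda)=0\}$. By \eqref{eq:reciprocity} we must compute
$N_{\lambda,\gamma}^\lambda$. In all three cases, any two distinct nodes
$i,j$ satisfy
\[
|\gamma|^2<|2\alpha_j|^2\qquad\text{and}\qquad
|\gamma|^2\leq|\alpha_i|^2+|\alpha_j|^2.
\]
(Note that $G_2$ has only one short node, and that $|\lambda_1|^2=4$ in
$E_8$.) By the first inequality, $s_j$ contributes to \eqref{eq:KW} only
if $j\in J$. By the second inequality and Lemma~\ref{lm:distance}, no
element of length three or more contributes, and $s_js_i$ contributes only
if equality holds in that lemma. By \eqref{eq:step}, equality means that
$i,j\in J$ and $\alpha_i\perp\alpha_j$, in which case $s_i$ and $s_j$
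commute. Using the $\W$-invariance of $m_\gamma$, we obtain
\[
N_{\lambda,\gamma}^\lambda=m_\gamma(0)-\sum_{j\in J}m_\gamma(\alpha_j)
+\sum_{\substack{\{i,j\}\subset J\\ \alpha_i\perp\alpha_j}}
m_\gamma(\alpha_i+\alpha_j).
\]

In (a) and (b) the nonzero weights of $V_\gamma$ are roots, so the last
sum vanishes. Indeed, if $i$ or $j$ is long then
$|\alpha_i+\alpha_j|^2>2$, and otherwise $\alpha_i,\alpha_j$ are
orthogonal simple roots, whose sum is never a root. In (a) this leaves
$l-|J|$, as claimed. In (b) it leaves a constant minus the number of short
nodes in $J$. The result is zero for $\lambda=0$, so the constant is the
total number of short nodes.

In (c) we have $|J|=8$, so the first two terms do not depend on $\lambda$.
Each term of the last sum is $1$, since $\lambda_1$ is the only dominant
weight of squared length $4$. The extended diagram has eight edges, so the
number of terms is $\binom82-(8-v)$. Hence $N_{\lambda,\gamma}^\lambda-v$
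is the same for all corners, and at $\lambda=0$ it is $0-1$.
\end{proof}

We end the section with the two standard families. Let $Z(G)$ be the
center of the simply connected group with Lie algebra $\g$. For a subgroup
$Z\subset Z(G)$, let $\Gamma_Z$ be the set of $\lambda\in\Lambda_0$ such
that $Z$ acts trivially on $V_\lambda$. As $Z(G)$ is dual to
$\Lambda/\Lambda_r$, these are exactly the sets $L\cap\Lambda_0$ for
lattices $\Lambda_r\subset L\subset\Lambda$.

Next consider the maps $\phi(x)=\tau(x)+k\xi$, with $\tau\in\W$ and $\xi$
a coweight, which preserve $A$. By \cite[Ch.~VI, \S2.3]{Bourbaki} they
form a group canonically isomorphic to $Z(G)$, which acts simply
transitively on the sharp corners and permutes the labels by automorphisms
of the extended diagram. Conjugation by $\phi$ therefore permutes the
$s_j$, and \eqref{eq:KW} gives
$N_{\phi(\lambda),\gamma}^{\phi(\mu)}=N_{\lambda,\gamma}^\mu$. For
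$\lambda=0$ this says
\begin{equation}\label{eq:sharp}
\phi(0)\otimes\gamma=\phi(\gamma).
\end{equation}
So the sharp corners form a group under $\otimes$, isomorphic to $Z(G)$.
Let $\Delta_Z$ be the subgroup corresponding to $Z$.

\section{Closed Subsets and Dull Corners}

A nonempty subset $\Gamma\subset\Lambda_0$ is \emph{closed} if, for all
$\lambda,\gamma\in\Gamma$, it contains $\lambda^\dagger$ and every summand
of $\lambda\otimes\gamma$. The result to be proved is Theorem~1 of
\cite{Sawin06}.

\begin{thm}[Sawin]\label{th:closed}
A subset of the Weyl alcove is closed if and only if it is $\Gamma_Z$ or
$\Delta_Z$ for a subgroup $Z\subset Z(G)$, or else $k=2$ and it is one of
the following:
\begin{enumerate}
\item $\{0,\lambda_6\}$ in type $E_7$;
\item $\{0,\lambda_2,2\lambda_7\}$ in type $E_7$;
\item $\{0,\lambda_1\}$ in type $E_8$;
\item $\{0,2\lambda_1,\lambda_j,\lambda_{2j},\dots,\lambda_{(n-1)j/2}\}$
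in type $B_l$, where $2l+1=nj$ and $j>2$;
\item $\{0,2\lambda_1,\lambda_j,\lambda_{2j},\dots,\lambda_{(n-1)j},
2\lambda_{l-1},2\lambda_l\}$ in type $D_l$, where $l=nj$ and $j>2$;
\item $\{0,2\lambda_1,\lambda_j,\lambda_{2j},\dots,\lambda_{(n-1)j/2}\}$
in type $D_l$, where $2l=nj$ with $n$ odd and $j>2$.
\end{enumerate}
\end{thm}

The proof rests on two statements. Lemma~\ref{lm:root} says that a closed
subset outside the family $\Gamma_Z$ consists of corners, so that its
nonzero elements $\nu$ have $(\nu,\theta)=k$. Proposition~\ref{pr:small}
says that if one of these corners is dull, then some nonzero element has
$(\nu,\theta)\leq2$.

\begin{lem}\label{lm:root}
A closed subset $\Gamma$ which is not of the form $\Gamma_Z$ contains
neither $\beta$ nor $\theta$, and consists of long corners.
\end{lem}

\begin{proof}
Suppose $\beta\in\Gamma$. Let $\lambda\in\Gamma$ and
$\mu\in\Lambda_0\cap(\lambda+\Lambda_r)$, and join $\lambda$ to $\mu$ by a
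path in $\Lambda$ with steps in $\W\beta$. Fold the path into $A$, using
the group generated by the reflections $x\mapsto x-n_j(x)\alpha_j$, for
which $A$ is a fundamental domain. Folding fixes $\lambda$ and $\mu$,
preserves the class of a weight modulo $\Lambda_r$, and does not increase
distances. So each step of the folded path is zero or lies in $\W\beta$,
and Lemma~\ref{lm:distance} gives $\mu\in\Gamma$. Thus $\Gamma$ is the
intersection of $\Lambda_0$ with the cosets of $\Lambda_r$ which it meets.
These cosets form a group, because $\lambda\otimes\gamma$ has a summand in
$\lambda+\gamma+\Lambda_r$. Hence $\Gamma$ is some $\Gamma_Z$, contrary to
hypothesis.

Suppose $\theta\in\Gamma$, so that $k\geq2$ and $\g$ is not simply-laced.
We claim that $2\lambda_i\in\Gamma$ for a short node $i$. This gives the
contradiction $\beta\in\Gamma$ by Lemma~\ref{lm:diagonal}(b). By
Lemma~\ref{lm:distance}, adding a long root to an element of $\Gamma$
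gives another, provided the sum is in the alcove. In type $C_l$ we have
$2\lambda_1=\theta$, and in type $F_4$ we have
$2\lambda_4=\theta+(\epsilon_1-\epsilon_2)$. In type $B_l$ we reach
$\epsilon_1+\dots+\epsilon_{2p}$ whenever $2p\leq l$, hence $2\lambda_l$
if $l$ is even and $2\lambda_l-\alpha_l$ if $l$ is odd. In type $G_2$ we
have $\theta=2\lambda_1-\alpha_1$. So in the two unfinished cases $\Gamma$
contains $\lambda=2\lambda_i-\alpha_i$, where $i$ is the only short node.
In formula \eqref{eq:KW} for $N_{\lambda,\theta}^{2\lambda_i}$, no reduced
word involving a long node contributes, by Lemma~\ref{lm:distance}. Nor
does $s_i$, since $s_i(2\lambda_i)-\lambda=-2\alpha_i$. Hence
$N_{\lambda,\theta}^{2\lambda_i}=m_\theta(\alpha_i)=1$, proving the claim.

Finally, if some element of $\Gamma$ were not a corner, then $k\geq2$ by
\eqref{eq:level} and $\theta\in\Gamma$ by Lemma~\ref{lm:diagonal}(a). A
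corner at a short node would give $\beta\in\Gamma$ by
Lemma~\ref{lm:diagonal}(b).
\end{proof}

The next lemma is the main step. Outside type $E_8$ there is a dominant
weight $\gamma$ of level one, meaning that $(\gamma,\theta)=1$. One may
take $\lambda_7$ for $E_7$, $\lambda_4$ for $F_4$, and $\lambda_1$
otherwise.

\begin{lem}\label{lm:reducible}
Let $\gamma$ be a dominant weight of level one, or else let $\g=E_8$,
$k\geq3$ and $\gamma=\theta$. If $\lambda$ is a dull corner, then
$\lambda\otimes\gamma$ has two distinct summands.
\end{lem}

\begin{proof}
Let $i$ be the node of $\lambda$, and let $R$ be the lattice spanned by
the $l$ linearly independent roots $\alpha_j$ with $0\leq j\leq l$ and
$j\neq i$. The group $\Lambda_r/R$ is cyclic of order $a_i\geq2$,
generated by $\alpha_i$. In particular $\alpha_i\notin R$.

Fix a linear functional which is positive on these $l$ roots. In each
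coset of $R$ which meets $\W\gamma$, choose an element $\omega$ of
$\W\gamma$ maximizing it. Reflection in $\alpha_j$, for $j\neq i$,
preserves both the coset and the orbit, so $(\omega,\alpha_j)\geq0$. Thus
all labels of $\lambda+\omega$ are nonnegative, except possibly
\[
n_i(\lambda+\omega)=n_i(\lambda)+(\omega,\alpha_i).
\]
If this label is nonnegative too, then $\lambda+\omega$ is a summand of
$\lambda\otimes\gamma$ by Lemma~\ref{lm:distance}. It remains to find two
cosets for which this happens.

If $\gamma$ has level one, then $(\omega,\alpha_i)\geq-(\gamma,\theta)=-1$
and $n_i(\lambda)\geq1$, so any coset meeting $\W\gamma$ will do. Since
$\alpha_i$ is conjugate to $\theta$, some $\eta\in\W\gamma$ has
$(\eta,\alpha_i)=1$. Then $\eta$ and its reflection $\eta-\alpha_i$ lie in
different cosets.

In the case of $E_8$, take the cosets of the roots $\alpha_0$ and
$\alpha_i$, namely $R$ and $\alpha_i+R$. Here $\omega$ is a root, so the
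label can be negative only if $\omega=-\alpha_i$ and $n_i(\lambda)=1$. But
then $a_i=k\geq3$, and $-\alpha_i$ lies in neither coset.
\end{proof}

\begin{prop}\label{pr:small}
A closed subset $\Gamma$ which contains a dull corner contains a nonzero
weight $\nu\in\Lambda_r$ with $(\nu,\theta)\leq2$.
\end{prop}

\begin{proof}
Let $\lambda\in\Gamma$ be a dull corner, so that $k\geq2$. For $E_8$ at
$k=2$ take $\nu=\lambda$. In every other case choose $\gamma$ as in
Lemma~\ref{lm:reducible}. The two sums in \eqref{eq:reciprocity} are then
at least $2$, so $\lambda\otimes\lambda^\dagger$ and
$\gamma\otimes\gamma^\dagger$ have a common summand $\nu\neq0$. As a
summand of the first product, $\nu$ lies in $\Gamma$. As a summand of the
second, it lies in $\Lambda_r$ and has
$(\nu,\theta)\leq2(\gamma,\theta)$. This finishes the proof outside type
$E_8$.

In type $E_8$ the difference $\nu-\theta$ is a root or zero, so
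$\nu=2\theta$ or $|\nu|^2\leq6$. Hence $\nu$ is one of
$\lambda_8=\theta$, $\lambda_1$, $\lambda_7$ and $2\lambda_8$. The first
two have $(\nu,\theta)=2$, so it suffices to show that $\Gamma$ contains
one of them. Let $\nu$ be $\lambda_7$ or $2\lambda_8$. If $\nu$ is not a
corner, then $\theta\in\Gamma$ by Lemma~\ref{lm:diagonal}(a). If it is a
corner, then $\lambda_1\in\Gamma$ by Lemma~\ref{lm:diagonal}(c), because
the nodes $7$ and $8$ each have two neighbors in the extended diagram.
\end{proof}

\section{Proof of the Classification}

The sets $\Gamma_Z$ are closed, because the summands of
$\lambda\otimes\gamma$ lie in $\lambda+\gamma+\Lambda_r$ and
$\lambda^\dagger\in-\lambda+\Lambda_r$. The sharp corners form a group, so
the closed subsets consisting of sharp corners are exactly the $\Delta_Z$.
From now on $\Gamma$ denotes a closed subset belonging to neither family.
By Lemma~\ref{lm:root}, \emph{$\Gamma$ consists of long corners, at least
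one of them dull, and $\theta\notin\Gamma$.} We show that $\Gamma$ is one
of the sets (1)--(6), and along the way that those sets are closed.

\subsection{The case $k=1$}
A dull corner has $k=a_in_i(\lambda)\geq2$, so no such $\Gamma$ exists.

\subsection{The case $k=2$}
The dull corners are now the $\lambda_i$ with $i$ long and $a_i=2$.

\begin{itemize}
\item Types $A_l$ and $C_l$ have no dull corner, and in types $F_4$ and
$G_2$ the only one is $\theta$. So no $\Gamma$ exists.

\item In type $E_6$ the corners are $0$, $2\lambda_1$, $2\lambda_6$,
$\lambda_2=\theta$, $\lambda_3$ and $\lambda_5$. Only $0$ and $\theta$ lie
in $\Lambda_r$, so no $\Gamma$ exists, by Proposition~\ref{pr:small}.

\item In type $E_8$ the alcove is $\{0,\theta,\lambda_1\}$, and all
weights are self-dual. Thus $\Gamma$ can only be the set (3). This set is
closed, since $\lambda_1\otimes\lambda_1$ omits $\theta$ by
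Lemma~\ref{lm:diagonal}(a).

\item In type $E_7$ all weights are again self-dual. The alcove consists
of $0$, $z=2\lambda_7$, $\theta=\lambda_1$ and $\lambda_6$, which lie in
$\Lambda_r$, together with $\lambda_2$ and $\lambda_7$, which do not. All
but $\lambda_7$ are corners. By \eqref{eq:sharp}, tensoring with $z$ is
the reflection of the extended diagram, so it exchanges $0$ with $z$,
exchanges $\theta$ with $\lambda_6$, and fixes $\lambda_2$.

The summands of $\lambda_6\otimes\lambda_6$ and of
$\lambda_2\otimes\lambda_2$ lie in $\Lambda_r$, and by
Lemma~\ref{lm:diagonal}(a) they do not include $\theta$. The first product
also omits $z$, by \eqref{eq:reciprocity}, since
$z\otimes\lambda_6\neq\lambda_6$. The second is unchanged by tensoring
with $z$, so it equals $0\oplus z$. Hence the sets (1) and (2) are closed.
Conversely, $\Gamma$ lies in $\{0,z,\lambda_2,\lambda_6\}$ and contains
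$\lambda_2$ or $\lambda_6$. It contains $z$ if it contains $\lambda_2$,
and it cannot contain both $z$ and $\lambda_6$. So it is (1) or (2).

\item In types $B_l$ and $D_l$ write $\g=\mathfrak{so}_M$, with $M=2l+1$
or $M=2l$. Put
\begin{gather*}
Y_0=0\oplus2\lambda_1,\qquad
Y_p=\epsilon_1+\dots+\epsilon_p\quad(0<p<M/2),\\
Y_{M/2}=2\lambda_{l-1}\oplus2\lambda_l\quad\text{if $M$ is even}.
\end{gather*}
Here $2\lambda_1=2\epsilon_1$, and the summands of $Y_{M/2}$ are
$\epsilon_1+\dots+\epsilon_{l-1}\mp\epsilon_l$. Since
$\theta=\epsilon_1+\epsilon_2$, the summands of the $Y_p$ are exactly the
weights of the alcove with integer coordinates. They include all long
corners, and each dull corner is some $Y_p$. Extend the definition to all
$p\in\Z$ by $Y_{-p}=Y_p=Y_{p+M}$.

The weights of $V_{\lambda_1}$ are the $\pm\epsilon_i$, together with $0$
in type $B_l$, where $\lambda_1=\beta$. By Lemmas~\ref{lm:distance}
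and~\ref{lm:diagonal}(b), $\lambda_1\otimes\lambda$ is therefore the
direct sum of those $\lambda\pm\epsilon_i$ which lie in the alcove,
together with one copy of $\lambda$ when $\g=B_l$ and
$n_l(\lambda)\neq0$. This gives $Y_1\otimes Y_p=Y_{p+1}\oplus Y_{p-1}$ for
$0\leq p\leq M/2$, and hence for all $p$. It follows that
\begin{equation}\label{eq:dihedral}
Y_p\otimes Y_r=Y_{p+r}\oplus Y_{p-r}\qquad(p,r\in\Z).
\end{equation}
Indeed, both sides satisfy this same three-term recursion in each
variable, and they agree for $p,r\in\{0,1\}$. (For $p=r=0$, note that the
sharp corner $2\lambda_1$ is self-dual and so has order two.) The
recursion also shows that every $Y_p$ is self-dual.

For a divisor $j$ of $M$, let $\Sigma_j$ be the set of summands of the
$Y_p$ with $p\in j\Z$. It is closed by \eqref{eq:dihedral}. For $j>2$ it
is the set (4) if $M$ is odd, the set (5) if $M/j$ is even, and the set
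(6) if $M$ is even and $M/j$ is odd.

Conversely, consider the set of $p$ such that $\Gamma$ contains every
summand of $Y_p$. It is nonempty, since $\Gamma$ contains a dull corner.
By \eqref{eq:dihedral} and periodicity it is a subgroup $j\Z$ with
$j\mid M$, and $j>2$ because $Y_2=\theta$. Taking $p=0$ shows that
$2\lambda_1\in\Gamma$. In type $D_l$ the sharp corners
$0,2\lambda_1,2\lambda_{l-1},2\lambda_l$ form a group of order four, so
$\Gamma$ contains both summands of $Y_{M/2}$ or neither. Hence
$\Gamma=\Sigma_j$.
\end{itemize}

\subsection{The case $k\geq3$}
By Proposition~\ref{pr:small}, $\Gamma$ contains a weight $\nu\neq0$ with
$(\nu,\theta)<k$. Such a weight is not a corner, so no $\Gamma$ exists.
This completes the proof of Theorem~\ref{th:closed}. \qed

\end{document}
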